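\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sep}{\mathrm{sep}}

\title{Dynatomic curves of odd period for quadratic H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of the curve of points of odd period $n$ in the quadratic H\'enon family of fixed Jacobian $b$. The curve is irreducible for every complex $b\neq 1$, which extends Bousch's theorem for $z^2+c$ in these periods. For $b=1$ it splits exactly as time reversal forces it to. The proof is $2$-adic.
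\end{abstract}

\maketitle

\section{Introduction}

The \emph{quadratic H\'enon map} $H_{b,c}(x,y)=(y,\,y^2+c-bx)$ has Jacobian $b$. Its orbits correspond to the sequences $(x_i)$ with
\begin{equation}\label{E:rec}
x_{i+1}+b\,x_{i-1}=x_i^2+c .
\end{equation}
We allow $b=0$, in which case \eqref{E:rec} describes the orbits of $z^2+c$.

\begin{definition}
Fix $b\in\C$ and $n\ge1$. The \emph{dynatomic curve} $Y_n(b)$ is the Zariski closure of the set of pairs $(c,x)\in\C\times\C^{\Z/n}$ such that $x$ satisfies \eqref{E:rec} and has exact period $n$.
\end{definition}

Bousch \cite{Bousch} proved that $Y_n(0)$ is irreducible. We ask for which Jacobians this remains true. It fails for $b=1$, where the reflections $x_i\mapsto x_{m-i}$ preserve \eqref{E:rec} and have curves of fixed points. Our main result is that, in odd period, this is the only exception.

\begin{theorem}\label{T:main}
For every odd $n$ and every $b\in\C\setminus\{1\}$, the curve $Y_n(b)$ is irreducible.
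\end{theorem}

In particular, the time reversal of the area-preserving family with $b=-1$ never splits a curve of odd period. The proof also describes the exceptional Jacobian.

\begin{theorem}\label{T:one}
Let $n\geq 3$ be odd. Each of the $n$ reflections fixes exactly one component of $Y_n(1)$ pointwise, and these $n$ components are distinct. There is no other component if $n=3,5$, and exactly one other if $n\ge7$.
\end{theorem}

Applying Hilbert's irreducibility theorem to the projection onto $c$, we obtain:

\begin{corollary}
Let $L$ be a number field, let $b\in L\setminus\{1\}$ and let $n$ be odd. For all $c\in L$ outside a thin set, the points of exact period $n$ of $H_{b,c}$ form a single Galois orbit over $L$.
\end{corollary}

We do not settle the case of even $n$; see Section \ref{S:even}.

\subsection{The curve modulo 2}
In Fourier coordinates, the solutions of \eqref{E:rec} form a cover of degree $2^{n-1}$ of a line, whose reduction modulo $2$ is a union of Kummer covers. We have to decide which of these lie on the same component in characteristic $0$. Our tool is elementary: if a polynomial $f$ vanishes modulo $2$ along a component, then $f/2$ is integral on that component, so its reduction has no poles. When a component has too few sheets, we write down such an $f$ and find a pole.

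We use this twice in Section \ref{S:moves}. First, we show that a component has a sheet with no vanishing Fourier coefficient, with one exception in period $7$. This finishes the proof unless $b$ is $2$-adically close to an $n$th root of unity. In that case the branch points collide in pairs, and the monodromy modulo $2$ can have exponentially many orbits. The second application joins these orbits. It is carried out in Section \ref{S:notone} for $b\not\equiv1$, and in Section \ref{S:one} for $b\equiv 1$.

\subsection{An example: period 3}
Let $\zeta$ be a primitive cube root of unity, and write $x_i=u/2+X_1\zeta^i+X_2\zeta^{2i}$. Eliminating $c$ and $u$ from \eqref{E:rec} leaves
\[
X_2^3-X_1^3=(1-b)(\zeta-\zeta^2)X_1X_2 .
\]
This is an irreducible nodal cubic for $b\ne1$, and a union of three lines for $b=1$.

\subsection{History}
Other proofs of Bousch's theorem were given by Lau and Schleicher \cite{LS}, Morton \cite{Morton}, and Buff and Tan Lei \cite{BT}. They rely on properties of the Mandelbrot set that have no known counterpart at a general Jacobian. For fixed $n$, specialization to $b=0$ shows that $Y_n(b)$ is irreducible for all but finitely many $b$, but does not locate the exceptions.

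Ingram \cite{Ingram} began the study of $Y_n(-1)$ in connection with his conjecture on rational periodic points. For $b=1$, Endler and Gallas \cite{EG} separated cycles of low period according to their symmetry. Krumm \cite{Krumm} recently computed several low period curves for $b=\pm1$.

Reduction modulo a prime has been used to prove irreducibility of other dynamical curves, notably by Buff, Epstein and Koch \cite{BEK}. For $b=0$, the Kummer covers below are the cyclotomic covers of Carlitz and Hayes \cite{Hayes}. Our proofs use only standard algebra.

\section{Setup}\label{S:setup}

Since $Y_1(b)$ is a parabola, we assume that $n\ge3$ is odd.

\subsection{Fourier coordinates}
The field $\Q(b)$ embeds in a finite extension of $\Q_2$. So we may work over a complete discretely valued field $K$ of characteristic $0$, with residue field $\F=\overline{\F}_2$, which contains $b$ and over which all components of \eqref{E:rec} in period $n$ are defined. Let $\OO$ be its valuation ring and $\m$ the maximal ideal; a bar denotes reduction. The substitution $x_i\mapsto x_{-i}/b$, $c\mapsto c/b^2$ replaces $b$ by $1/b$, so we may assume that $b\in\OO$. We identify roots of unity of odd order with their reductions.

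Let $\zeta\in\OO$ be a primitive $n$th root of unity, let $J=(\Z/n)\setminus\{0\}$, and put
\[
x_i=\frac u2+\sum_{j\in J}X_j\zeta^{ij},\qquad \lambda_j=\zeta^j+b\zeta^{-j}.
\]
The zeroth Fourier coefficient of \eqref{E:rec} determines $c$. The others read
\begin{equation}\label{E:sys}
(\lambda_j-u)X_j=X_{j/2}^2+2Q_j\qquad (j\in J),
\end{equation}
where $Q_j$ is the sum of the monomials $X_iX_{i'}$ over unordered pairs of distinct elements of $J$ with $i+i'=j$. The shift $\sigma\colon x_i\mapsto x_{i+1}$ multiplies $X_j$ by $\zeta^j$.

Let $R$ be the $\OO[u]$-algebra defined by \eqref{E:sys}. The right-hand sides reduce to the squares of the variables. By Nakayama's lemma in each degree, $R$ is therefore spanned over $\OO[u]$ by the $2^{n-1}$ squarefree monomials.

\subsection{Sheets}
An \emph{orbit} will mean an orbit of doubling on $J$. Every orbit has at least two elements, and only the elements of order $3$ form an orbit of size two. If the orbit of $j$ has size $r$, let $\omega_j=u+O(1)\in\F((1/u))$ be defined by
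\[
\omega_j^{2^r-1}=\prod_{i=0}^{r-1}(u+\bar\lambda_{j/2^i})^{2^i}.
\]
Then $\omega_{j/2}^2=(u+\bar\lambda_j)\omega_j$. We regard the $\omega_j$ as elements of $\F(u)^{\sep}$.

\begin{definition}
A \emph{sheet} is a vector $a\in\F^J$ with $a_{2j}=a_j^2$ for all $j$. Its \emph{support} is $\{j: a_j\ne0\}$, and it is \emph{full} if its support is $J$. The full sheets form a group $\T$ under multiplication.
\end{definition}

There are $2^{n-1}$ sheets, and each gives a solution $(a_j\omega_j)$ of the reduction of \eqref{E:sys}. For $P\in\F[X]$, we write $P(a)$ for the value of $P$ at this solution.

The Jacobian matrix of the reduced system is diagonal, with entries $u+\bar\lambda_j$. Let $\W$ be the completed strict henselization of $\OO[u]$ at $\m\OO[u]$; its residue field is $\F(u)^{\sep}$. By Hensel's lemma, each sheet lifts to a unique solution $X(a)\in\W^J$ of \eqref{E:sys}. It follows that $R$ is free over $\OO[u]$, and that the $X(a)$ are all the geometric generic points of the curve \eqref{E:sys}. Thus the irreducible components partition the set of sheets. We write $f[a]$ for $f(X(a))$.

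Uniqueness of the lift has two consequences.
\begin{itemize}
\item The shift acts on sheets by $a_j\mapsto\zeta^ja_j$, and $a$ lies on $Y_n(b)$ if and only if its support generates $\Z/n$.
\item If $a_j=0$, then $2$ divides $X_j(a)$, since modulo $2$ the equations of different orbits are independent.
\end{itemize}

\subsection{Monodromy modulo 2}
The Galois group of $\F(u)$ acts by $\omega_j\mapsto g_j\omega_j$ with $g\in\T$; let $G\subseteq\T$ be its image. Since this Galois group also acts on $\W$ over $\OO[u]$, the set of sheets of any component is stable under multiplication by $G$.

For $j\neq k$, we have $\bar\lambda_j=\bar\lambda_k$ if and only if $\bar b=\zeta^{j+k}$. When $\bar b^{\,n}=1$ we write $\bar b=\zeta^\beta$, and we call $k'=\beta-k$ the \emph{partner} of $k\in J$ provided that $k'\ne0,k$. When $\bar b^{\,n}\neq1$ there are no partners.

If the orbit of $k$ has size $r$, set $w_k(2^ik)=2^i/(2^r-1)$ for $0\le i<r$, and $w_k=0$ off this orbit. Whenever an index $k$ has been fixed, $v$ denotes a valuation of $\F(u)^{\sep}$ with $v(u+\bar\lambda_k)=1$. Then
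\begin{equation}\label{E:val}
v(\omega_j)=w_k(j)+w_{k'}(j),
\end{equation}
where the second term is omitted if $k$ has no partner.

Let $\T_k\cong\F_{2^r}^\times$ be the subgroup of $\T$ of elements equal to $1$ off the orbit of $k$. Let $\T^+=\{g\in\T: g_{-j}=g_j\text{ for all }j\}$. To a character $\chi(g)=\prod g_j^{m_j}$ of $\T$ we attach the function
\[
\theta(k)=\sum_j m_jw_k(j)\in\Q/\Z,\qquad\theta(0)=0 .
\]
On $\T_k$ we have $\chi(g)=g_k^{(2^r-1)\theta(k)}$, so $\chi$ is trivial on $\T_k$ if and only if $\theta(k)=0$. The values of $\theta$ have odd order, and $\theta(k)=2\theta(2k)$.

\begin{proposition}\label{P:G}
If $\bar b^{\,n}\ne1$, then $G=\T$. If $\bar b=\zeta^\beta$, then every character trivial on $G$ satisfies $\theta(k+\beta)=\theta(k)$ and $\theta(-k)=-\theta(k)$. In all cases, $G\supseteq\T^+$.
\end{proposition}

\begin{proof}
If $\chi$ is trivial on $G$, then $\prod\omega_j^{m_j}\in\F(u)$ has integral valuations. By \eqref{E:val}, $\theta(k)=0$ when $k$ has no partner, and $\theta(k)+\theta(k')=0$ otherwise. This proves the first statement. If $\bar b=\zeta^\beta$, we get $\theta(k)+\theta(\beta-k)=0$ for all $k\in\Z/n$. Hence
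\[
2\theta(\beta-2k)=-2\theta(2k)=-\theta(k)=\theta(\beta-k)=2\theta(2\beta-2k).
\]
Cancelling the factor $2$ shows that $\theta$ has period $\beta$, and then $\theta(-k)=\theta(\beta-k)=-\theta(k)$. The last identity says that the involution $(g_j)\mapsto(g_{-j})$ inverts $\chi$. As $\T$ has odd order, $\chi$ is trivial on $\T^+$.
\end{proof}

\subsection{Isotypic parts}
Each monomial in $X$ transforms by a character of $\T^+$. An \emph{isotypic part} of $F\in\F[X]$ is the sum $P$ of its terms with a given character. Since $\T^+$ has odd order, $P(a)$ is an $\F$-linear combination of the values $F(ga)$, $g\in\T^+$. Therefore
\begin{equation}\label{E:avg}
\min_{g\in\T^+}v(F(ga))\le v(P(a)).
\end{equation}

The \emph{class} of $k$ is the union of the orbits of $k$ and $-k$, and its \emph{rank} is half its size. The class of rank $1$ consists of the elements of order $3$, and that of rank $2$ of the elements of order $5$. Classes of rank $3$ consist of elements of order $7$ or $9$. We write $[j]=\{j,-j\}$.

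\begin{lemma}\label{L:sep}
\mbox{}
\begin{enumerate}
\item[(a)] If $[i]\ne[i']$, $[j]\ne[j']$ and $g_ig_{i'}=g_jg_{j'}$ on $\T^+$, then $\{[i],[i']\}=\{[j],[j']\}$.
\item[(b)] The monomials of $Q_k$ have distinct characters on $\T^+$, all different from $g\mapsto g_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\T^+$ has one factor $\F_{2^d}^\times$ for each class, where $d$ is the rank. A set $D$ of pairs $[j]$ gives the character $\prod_{[j]\in D}g_j$, and $D$ lists the binary digits of its exponents modulo $2^d-1$. So two sets give the same character if and only if they agree after deleting the complete classes that they contain. Under this deletion, a set of two pairs is unchanged, or loses $[n/3]$, or is the class of rank $2$ and becomes empty. In each case it can be recovered, which proves (a).

A monomial $X_jX_{j'}$ of $Q_k$ has $[j]\ne[j']$, and the signs of $j,j'$ are determined by $j+j'=k$. So the characters are distinct by (a). Suppose that $g_jg_{j'}=g_k$ on $\T^+$. If $k$ has order $3$, then $j$ and $j'$ have order $5$, which is absurd. Otherwise, we may assume that $j$ has order $3$ and $j'=\pm k$. Then $j'=-k$ and $j=2k$, which is again absurd.
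\end{proof}

\subsection{A regularity criterion}
Fix $k\in J$ and put $s=u-\lambda_k$. Two sheets belong to the same \emph{cluster} at $k$ if they agree off the orbits of $k$ and of its partner, if there is one. By \eqref{E:val}, this means that the solutions $(a_j\omega_j)$ specialize to the same point at $s=0$.

Embed $\F(u)^{\sep}$ in $\F((s))^{\sep}$ compatibly with $v$. This extends to an embedding of $\W$ in the completed strict henselization $\W'$ of $\OO[[s]]$ at $\m\OO[[s]]$.

\begin{lemma}\label{L:reg}
Let $C$ be the set of sheets of a component $A$ in one cluster at $k$, and let $f\in\OO[[s]][X]$.
\begin{enumerate}
\item[(a)] The polynomial $\prod_{a\in C}(Y-f[a])$ has coefficients in $\OO[[s]]$.
\item[(b)] If a nonzero $\varpi\in\OO$ divides $f[a]$ for all $a\in C$, then the reduction of each $f[a]/\varpi$ has valuation $v\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_A$ be the image of $R$ in the function field of $A$. The ring $R_A\otimes_{\OO[u]}\OO[[s]]$ is finite over the complete local ring $\OO[[s]]$, so it is a product of local rings. Its homomorphisms to $\W'$ are given by the sheets of $A$. Two of them factor through the same local factor exactly when the sheets are in the same cluster. So the polynomial in (a) is the characteristic polynomial of $f$ on the generic fiber of one factor. Its coefficients are integral over $\OO[[s]]$, which is normal. This proves (a).

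For (b), note that $\OO[[s]]\cap\varpi^m\W'=\varpi^m\OO[[s]]$. Hence $\prod_{a\in C}(Y-f[a]/\varpi)$ also has coefficients in $\OO[[s]]$, and its reduction is monic over $\F[[s]]$.
\end{proof}

\section{Moving between sheets}\label{S:moves}

\subsection{Enlarging the support}

\begin{proposition}\label{P:full}
Every component of $Y_n(b)$ has a full sheet, except possibly when $n=7$ and $\bar b=1$. In that case, the sheets of a component with no full sheet are exactly the $14$ sheets supported on a single orbit.
\end{proposition}

\begin{proof}
Let $a$ be a sheet of a component $A$ whose support $I$ is maximal under inclusion. We claim that
\begin{equation}\label{E:claim}
j,j'\in I,\quad j+j'\notin I\cup\{0\}\quad\Longrightarrow\quad \bar b=1\text{ and $j,j'$ have order }7 .
\end{equation}
Put $k=j+j'$. Since $I$ is stable under doubling, $j\ne j'$. As $2$ divides $X_k(a)$ and $X_{k/2}(a)$, equation \eqref{E:sys} shows that $X_k(a)/2$ reduces to $Q_k(a)/s$. The same holds for all $ga$ with $g\in\T^+$, which are also sheets of $A$ with support $I$.

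Suppose that $k$ has no partner in $I$. By maximality, $ga$ is the only sheet of $A$ in its cluster. Lemma \ref{L:reg}(b) with $f=X_k$ gives $v(Q_k(ga))\ge1$ for all $g\in\T^+$. But $X_jX_{j'}$ is an isotypic part of $Q_k$, and $v(\omega_j\omega_{j'})=0$. This contradicts \eqref{E:avg}.

So $k$ has a partner $k'\in I$. By maximality, every sheet of $A$ in the cluster of $ga$ vanishes at $k$ or at $k'$. We may therefore take $f=X_kX_{k'}$, and the same argument gives
\[
w_{k'}(k')+w_{k'}(j)+w_{k'}(j')\ge1 .
\]
If the orbit of $k'$ has size $r$, the left side is at most $(1+2^{r-2}+2^{r-1})/(2^r-1)$, so $r\le3$. If $r=3$, then $k'$ has order $7$ and $\{j,j'\}=\{2k',4k'\}$. Hence $k=-k'$ and $\beta=0$, as claimed.

If $r=2$, we repeat the argument for $2k=2j+2j'$ and for $4k=4j+4j'$. Either the claim follows, or $\beta-k$, $\beta-2k$ and $\beta-4k$ are all elements of $I$ of order $3$. Then two of them coincide, so $k$ has order $3$ and lies in the orbit of $k'\in I$. This contradiction proves \eqref{E:claim}.

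Let $H=I\cup\{0\}$. It generates $\Z/n$, so it suffices to show that $H$ is closed under addition. If $\bar b\neq1$, this is \eqref{E:claim}. If $n\ne7$, choose $x\in I$ with $7x\neq0$. By \eqref{E:claim}, $H+x\subseteq H$, and so $H-x\subseteq H$. For $j,j'\in I$ of order $7$, the element $j+x\in I$ is not killed by $7$. Hence $j+x+j'\in H$, and $j+j'\in H$.

Finally, let $n=7$ and $\bar b=1$, and suppose that $A$ has no full sheet. Each of the two orbits supports $7$ sheets, permuted transitively by $\T^+$. Suppose that $A$ has only those supported on $\{1,2,4\}$. Then Lemma \ref{L:reg}(b) applies to $f=X_6$ at $k=6$, contradicting $v(Q_6(a))=v(\omega_2\omega_4)=6/7$. The other orbit is treated in the same way.
\end{proof}

Propositions \ref{P:G} and \ref{P:full} prove Theorem \ref{T:main} when $\bar b^{\,n}\ne1$.

\subsection{Lines}
From now on, $b=\zeta^\beta+\pi$ with $\pi\in\m$. Let $\varpi$ be whichever of $2$ and $\pi$ has the larger absolute value. Let $\epsilon_0$ and $\epsilon_1$ be the reductions of $2/\varpi$ and $\pi/\varpi$. They are not both zero.

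\begin{definition}
Let $k$ have a partner $k'$, and let $a$ be a full sheet. The \emph{line} through $a$ at $k$ is the set $\T_k\T_{k'}a$ of full sheets in its cluster. Let $\nu_k(a)$ be the proportion of this line that does not lie on the component of $a$.
\end{definition}

Two sheets on the same line with $\nu_k<1/2$ lie on the same component. We bound $\nu_k$ in terms of
\[
F_k=\epsilon_0\,(X_{k'}Q_k+X_kQ_{k'})+\epsilon_1(\zeta^{-k}+\zeta^{-k'})X_kX_{k'} .
\]
Let $r,r'$ be the sizes of the orbits of $k,k'$, and put $q=2^r$, $q'=2^{r'}$. There are two cases.
\begin{enumerate}
\item[(A)] The orbits are distinct. Then $v(\omega_k)=1/(q-1)$ and $v(\omega_{k'})=1/(q'-1)$. We put
\[
(p,p')=(q-1,\,q'-1),\qquad\kappa=1 .
\]
\item[(B)] We have $k'=2^ik$ with $0<i<r$. Then $v(\omega_k)=(2^{r-i}+1)/(q-1)$ and $v(\omega_{k'})=(2^i+1)/(q-1)$. We put
\[
(p,p')=(2^i+1,\,2^{r-i}+1),\qquad \kappa=1+v(\omega_k\omega_{k'})=\frac{pp'}{q-1}.
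\]
\end{enumerate}
In both cases, $p\,v(\omega_k)=\kappa$. Let $N=\gcd(p,p')$.

\begin{proposition}\label{P:line}
For every full sheet $a$ and every isotypic part $P$ of $F_k$,
\[
\nu_k(a)\le v(P(a))/\kappa .
\]
Moreover, $\nu_k(a)=0$ if $N=1$.
\end{proposition}

\begin{proof}
Put $\lambda_j^0=\zeta^j+\zeta^{\beta-j}$. Let $Z(a)\in\W^J$ be the lift of $a$ that solves the model system
\[
(\lambda_j^0-u)Z_j=Z_{j/2}^2 .
\]
This system agrees with \eqref{E:sys} modulo $\varpi$, so $X_j(a)=Z_j(a)(1+\varpi\delta_j)$ with $\delta_j\in\W$. Substituting in \eqref{E:sys} gives
\[
\bar\delta_j=\frac{\epsilon_0\,Q_j(a)/(a_j\omega_j)+\epsilon_1\zeta^{-j}}{u+\bar\lambda_j},
\]
and therefore
\begin{equation}\label{E:delta}
v(\bar\delta_k+\bar\delta_{k'})=v(F_k(a))-1-v(\omega_k\omega_{k'}).
\end{equation}

We have $\lambda_k^0=\lambda^0_{k'}$, and all other $\lambda^0_j-u$ are units of $\OO[[s]]$. Put $s_0=u-\lambda_k^0$ and follow the model equations around the orbits. Up to units of $\OO[[s]]$ independent of $a$, we find $Z_k^{q-1}=s_0=Z_{k'}^{q'-1}$ in case (A), and $Z_k^{2^i}=s_0Z_{k'}$, $Z_{k'}^{2^{r-i}}=s_0Z_k$ in case (B). Since $N$ is odd, in both cases there is $U\in\OO[[s]]^\times$ with $Z_k^{p}=U^NZ_{k'}^{p'}$. Set $\alpha=p/N$ and $\alpha'=p'/N$. Then
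\[
\tau(a)=\frac{Z_k(a)^{\alpha}}{U\,Z_{k'}(a)^{\alpha'}}
\]
is an $N$th root of unity, and $\tau(ga)=g_k^{\alpha}g_{k'}^{-\alpha'}\tau(a)$.

The homomorphism $g\mapsto g_k^{\alpha}g_{k'}^{-\alpha'}$ maps $\T_k\T_{k'}$ onto the $N$th roots of unity; in case (B), note that $\alpha-2^i\alpha'=-(q-1)/N$. Its kernel has order $\operatorname{lcm}(q-1,q'-1)$ in case (A), and $(q-1)/N$ in case (B). The inertia subgroup of $G$ at $v$ lies in $\T_k\T_{k'}$ and preserves $\tau$. Its order is divisible by the denominators of $v(\omega_k)$ and $v(\omega_{k'})$. As $\gcd(2^i+1,q-1)=N$ in case (B), it is the whole kernel in both cases.

It follows that the component $A$ of $a$ meets the line in a union of fibers of $\tau$. If $\Sigma$ is the corresponding set of values, then $\nu_k(a)=1-|\Sigma|/N$. This proves the last statement.

Now let
\[
f=\prod_{t\in\Sigma}\bigl(X_k^{\alpha}-t\,U X_{k'}^{\alpha'}\bigr),
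\]
multiplied by $X_kX_{k'}$ in case (A). Then $\varpi$ divides the value of $f$ on every sheet of $A$ in the cluster of $a$. For full sheets, this is because $X\equiv Z$ modulo $\varpi$. On the other sheets, $2$ divides one of $X_k,X_{k'}$ in case (A), and both in case (B).

On the sheet $a$, each factor with $t\ne\tau(a)$ reduces to an element of valuation $\alpha\,v(\omega_k)=\kappa/N$. Since $\alpha$ and $\alpha'$ are odd, the factor with $t=\tau(a)$, divided by $\varpi$, reduces to $(a_k\omega_k)^\alpha(\bar\delta_k+\bar\delta_{k'})$. By \eqref{E:delta}, in both cases the reduction of $f[a]/\varpi$ has valuation
\[
\frac{|\Sigma|}{N}\kappa+v(F_k(a))-\kappa=v(F_k(a))-\kappa\,\nu_k(a).
\]
This is nonnegative by Lemma \ref{L:reg}(b). Since $\nu_k(ga)=\nu_k(a)$ for $g\in\T^+$, we conclude by \eqref{E:avg}.
\end{proof}

\begin{corollary}\label{C:far}
Suppose that $\epsilon_1\ne0$ and that $k$ has a partner. Then each line at $k$ lies on a single component, unless $k$ has order $3$ and $k'=-k$.
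\end{corollary}

\begin{proof}
By Lemma \ref{L:sep}(b), the last term of $F_k$ is an isotypic part. Hence $\nu_k\le v(\omega_k\omega_{k'})/\kappa$. In case (A), this is at most $\frac13+\frac17<\frac12$. In case (B) with $r\ge4$, we have $v(\omega_k\omega_{k'})<1$, so again $\nu_k<\frac12$. If $r=3$, then $N=\gcd(3,5)=1$. The case $r=2$ is the one excluded.
\end{proof}

\section{The case $b\not\equiv1$}\label{S:notone}

In this section, $\beta\ne0$.

\begin{lemma}\label{L:coset}
Every nonzero coset of $\langle\beta\rangle$ in $\Z/n$ contains an element $k$ such that each line at $k$ lies on a single component.
\end{lemma}

\begin{proof}
Any $k\notin\langle\beta\rangle$ has a partner $k'$, and $k'\neq\pm k,-2k$. By Corollary \ref{C:far}, we may assume that $\epsilon_1=0$.

Choose $k$ in the given coset so that it generates the cyclic group $\langle k,\beta\rangle$. Its order is composite. So either $r\ge6$, or $k$ has order $15$, in which case $r=4$ and $-k$ is not in the orbit of $k$. If $k$ has order $15$ and $\beta$ has order $3$, we choose $k$ so that $k'$ has order $5$. When $k'$ has the same order as $k$, we are free to exchange them, since they define the same lines.

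The monomial $M=X_{k'}X_{-k}X_{2k}$ occurs in $X_{k'}Q_k$. We claim that it is an isotypic part of $F_k$ (up to the constant $\epsilon_0$) if $k'\ne2k$. By Lemma \ref{L:sep}(b), it could only share its character with a monomial $X_kX_jX_{j'}$ of $X_kQ_{k'}$. Then $g_jg_{j'}=g_{k'}g_{2k}$ on $\T^+$, so by Lemma \ref{L:sep}(a) we may assume that $j=\pm k'$ and $j'=\pm2k$. As $j+j'=k'$ and $j'\ne0$, this forces $j'=2k'$, and so $k'=\pm k$. This proves the claim.

Write $v(M)=v(\omega_{k'}\omega_{-k}\omega_{2k})$. It suffices to show that $\nu_k<1/2$ on all full sheets.

\emph{Case (A).} If $-k=2^ik'$, we may exchange $k$ and $k'$ to get $i\le r/2$. Thus $v(\omega_{-k})\le2^{r/2}/(q-1)$, whether $-k$ lies in the orbit of $k$, in that of $k'$, or in neither. For $r\ge6$ we obtain
\[
\nu_k\le v(M)\le\frac1{q'-1}+\frac{2+2^{r/2}}{q-1}\le\frac13+\frac{10}{63}<\frac12 .
\]
For $r=4$, either $v(\omega_{-k})=0$ or $q'=16$. In both cases $v(M)\le7/15$.

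\emph{Case (B).} We may assume that $k'=2^ik$ with $i\le r/2$. Put $e=(q-1)v(\omega_{-k})$. Then $e=2^{r/2}+2^{r/2-i}$ if $-k$ lies in the orbit of $k$, and $e=0$ otherwise.

Suppose that $i=1$. Then $(q-1)v(M)=6+e<2^{r-1}+1$, that is, $v(M)<v(\omega_k)$. Every monomial of $X_kQ_{k'}$ has valuation at least $v(\omega_k)$, so the isotypic part containing $M$ has valuation $v(M)$. Since $v(\omega_k)<1$,
\[
\nu_k<\frac{v(\omega_k)}{1+v(\omega_k)}<\frac12 .
\]

Suppose that $i\ge2$. If $r=4$, then $\beta=5k$ has order $3$, which our choice of $k$ excludes. So $r\ge6$. We have
\[
(q-1)v(M)=3+2^i+2^{r-i+1}+e,\qquad (q-1)\kappa=q+1+2^i+2^{r-i}.
\]
Hence $v(M)<\kappa/2$ as soon as $5+2^i+3\cdot2^{r-i}+2e<q$. Since $2^i+3\cdot2^{r-i}\le4+3q/4$, it is enough that $9+2e<q/4$. This holds if $e=0$. It also holds if $r\ge8$, because $e\le\frac54\,2^{r/2}$. In the remaining case $r=6$, $e\ne0$, the element $k$ has order $9$, and $i=2$ because $k'\neq-k$. Then $\beta=5k$ generates $\langle k\rangle$, a contradiction.
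\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for $\beta\neq0$]
The set of full sheets of a component is stable under $G$, and under the groups $\T_k$ for the elements $k$ of Lemma \ref{L:coset}. Consider a character trivial on all these groups. By Proposition \ref{P:G}, its function $\theta$ has period $\beta$. As $\theta$ vanishes at a point of every coset of $\langle\beta\rangle$, the character is trivial. So the groups generate $\T$, and all full sheets lie on one component. We conclude by Proposition \ref{P:full}.
\end{proof}

\section{The case $b\equiv1$}\label{S:one}

In this section, $\beta=0$ and $b=1+\pi$. Thus $k'=-k$ and $\omega_{-j}=\omega_j$. Suppose that the class of $k$ has rank $d$, and put $q_0=2^d$. By \eqref{E:val},
\[
v(\omega_j)=\frac{2^i}{q_0-1}\quad\text{if } j=\pm2^ik,\ 0\le i<d,
\]
and $v(\omega_j)=0$ off the class. In case (A) we have $N=q_0-1$, and in case (B) we have $N=q_0+1$. In both cases, $\kappa=N/(q_0-1)$.

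\subsection{Ratio functions}
Let $\Gamma$ be the group of functions $\rho\colon\Z/n\to\F^\times$ with
\[
\rho(0)=1,\qquad\rho(2j)=\rho(j)^2,\qquad\rho(-j)=\rho(j)^{-1}.
\]
It is a product over the classes, and the factor of a class is cyclic of order $N\ge3$. The \emph{ratio function} of a full sheet is $\rho(j)=a_j/a_{-j}$. This defines a homomorphism $\T\to\Gamma$ with kernel $\T^+$, which is onto because $\Gamma$ has odd order. So each $\rho\in\Gamma$ determines a component. Moving along a line at $k$ changes $\rho$ arbitrarily on the class of $k$, and nowhere else.

\begin{definition}
We say that $\rho$ is \emph{additive at $k$} if $\rho(x+k)=\rho(x)\rho(k)$ for all $x\in\Z/n$. It is \emph{symmetric} if it is additive at every $k$.
\end{definition}

The elements at which $\rho$ is additive form a subgroup. The symmetric functions are the $n$ characters $j\mapsto\zeta^{mj}$, and the shift permutes them cyclically.

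For $n\le7$ we have $|\Gamma|=n$, so every $\rho$ is symmetric. Let $\gamma_0\in\Gamma$ be equal to $\zeta^j$ on the class of $1$, and to $1$ elsewhere. If there are several classes, $\gamma_0$ is not symmetric. If there is only one class and $n\geq 9$, then $n$ is a prime and $|\Gamma|\geq 2^{(n-1)/2}-1>n$. So non-symmetric functions exist exactly when $n\ge9$.

\begin{lemma}\label{L:good}
Suppose that $\epsilon_1=0$. If the ratio function $\rho$ of $a$ is not additive at $k$, then $\nu_k(a)<1/2$.
\end{lemma}

\begin{proof}
There are $j_1,j_2,j_3\in J$ with sum $0$ and $\rho(j_1)\rho(j_2)\rho(j_3)\ne1$, such that $j_1$ is in the class of $k$. The pairs $[j_1],[j_2],[j_3]$ are distinct, since $\rho(j)^2\rho(-2j)=1$. The line depends only on the class of $k$. So we may take as $j_1$ any member of the triple in that class, and assume that $k=-j_1$.

By Lemma \ref{L:sep}(b), the binomial $X_{j_1}X_{j_2}X_{j_3}+X_{-j_1}X_{-j_2}X_{-j_3}$ is an isotypic part of $F_k/\epsilon_0$. Its value at $a$ is a nonzero constant times $\omega_{j_1}\omega_{j_2}\omega_{j_3}$. Proposition \ref{P:line} gives
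\[
\nu_k(a)\le\frac{1+m_2+m_3}{N},\qquad m_l=(q_0-1)\,v(\omega_{j_l}).
\]
We distinguish cases according to the number of members of the triple in the class.

If there is one, the bound is $1/N\le1/3$.

If there are two, then $d\ge3$, as a class of rank at most $2$ together with $0$ is a subgroup with at most two pairs. We can choose $j_1$ so that $m_2+m_3\le2^{\lfloor d/2\rfloor}$. The bound is then at most $3/7$.

If there are three, then $d\ge3$, and we claim that $d\neq3$. Three units of $\Z/9$ with sum $0$ are never distinct. In order $7$, the triple would be $\{j,2j,4j\}$, and $\rho(j)^7=1$. So $d\ge4$. The three pairs occupy distinct positions on the cycle of length $d$ given by doubling, so some gap between them has length at least $2$. Choose $j_1$ just after this gap. Then $m_2+m_3\le2^{d-2}+2^{d-3}$, and the bound is at most $7/15$.
\end{proof}

\begin{proposition}\label{P:giant}
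Suppose that $\epsilon_1=0$. Then all non-symmetric $\rho\in\Gamma$ determine the same component.
\end{proposition}

\begin{proof}
By Lemma \ref{L:good}, two functions determine the same component if they differ only on the class of $k$ and neither is additive at $k$.

Let $\Gamma^*=\Gamma_1\times\dots\times\Gamma_t$ be the product of the factors of $\Gamma$ whose classes consist of generators of $\Z/n$. We first treat two non-symmetric functions $x,y$ in the same coset of $\Gamma^*$. A non-symmetric function is additive at no generator. So it suffices to join $x$ to $y$ through non-symmetric functions, changing one of the $t$ coordinates at a time. For $t=1$ there is nothing to do.

Let $t\ge2$. Distinct symmetric functions differ in every coordinate. Hence at most two of them have last coordinate $x_t$ or $y_t$. Choose $z$ in the coset whose first coordinate differs from theirs, and adjust $z_t$ so that $z$ is not symmetric. Replacing the coordinates of $x$, or of $y$, by those of $z$ from first to last, we meet no symmetric function.

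Next, suppose that $\rho,\rho'\in\Gamma$ differ only on the class of an element $k$ that is not a generator. The character $\gamma\mapsto\gamma(1+k)/\gamma(1)$ of $\Gamma^*$ is nontrivial, as we see by evaluating it at $\gamma_0$. Since $\Gamma^*$ has odd order, it takes each value on at most a third of $\Gamma^*$. If $\rho\gamma$ is additive at $k$, this character takes the value $\rho(1)\rho(k)/\rho(1+k)$ at $\gamma$, and similarly for $\rho'$. So there is $\gamma\in\Gamma^*$ such that neither $\rho\gamma$ nor $\rho'\gamma$ is additive at $k$. These are non-symmetric functions in $\rho\Gamma^*$ and $\rho'\Gamma^*$ that determine the same component. Any two cosets are joined by a chain of such steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
Here $\pi=0$, so $\epsilon_1=0$. The reflection $x_i\mapsto x_{m-i}$ acts on sheets by $a_j\mapsto\zeta^{-mj}a_{-j}$. It fixes a component pointwise if and only if it fixes one, and hence all, of its sheets. A full sheet is fixed exactly when its ratio function is $\zeta^{-mj}$. So the $n$ symmetric functions determine $n$ distinct components, each fixed by one reflection, and no non-symmetric function determines one of these.

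For $n\ne7$, we conclude by Propositions \ref{P:full} and \ref{P:giant}. For $n=7$, every full sheet is fixed by a reflection, while the $14$ sheets supported on one orbit are fixed by none. By Proposition \ref{P:full}, these $14$ sheets form the remaining component.
\end{proof}

\subsection{Breaking the symmetry}
We now assume that $\pi\ne0$. The deviation $\pi$ may be arbitrarily small, so we compare with the curve for $b=1$. By Hensel's lemma, each sheet lifts to a solution of \eqref{E:sys} with $b=1+t$ over $\W[[t]]$, which specializes to $X(a)$ at $t=\pi$. Differentiating \eqref{E:sys}, we find
\begin{equation}\label{E:der}
\frac{\partial X_j}{\partial t}\Big|_{t=0}\equiv\frac{\zeta^{-j}a_j\omega_j}{u+\bar\lambda_j}\pmod{\m}.
\end{equation}

\begin{lemma}\label{L:sym}
Let $n\ge9$. The component $A$ containing $\T^+$ also has a full sheet with non-symmetric ratio function.
\end{lemma}

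\begin{proof}
Suppose not. Take $k=1$, so that $q_0\ge8$, and let $C$ be the set of sheets of $A$ in the cluster of a fixed element of $\T^+$. Let $f=X_1-X_{-1}$. There are three kinds of sheets $a\in C$.
\begin{enumerate}
\item $a_1=a_{-1}\ne0$. There are $q_0-1$ of these, all in $\T^+$. For $t=0$, their lifts are fixed by $X_j\mapsto X_{-j}$. So $\pi$ divides $f[a]$, and by \eqref{E:der} the quotient reduces to $(\zeta+\zeta^{-1})a_1\omega_1/s$. These valuations add up to $2-q_0$.
\item $a_1=a_{-1}=0$. There is at most one such sheet, and the same argument gives $f[a]\in\pi\m\W$.
\item $a_1\ne a_{-1}$. Here $f[a]$ is a unit, whose reduction has valuation $1/(q_0-1)$. At most $2(q_0-1)$ of these sheets are not full. At most $h(q_0-1)$ are full, where $h$ is the number of nontrivial symmetric functions equal to $1$ off the class of $1$.
\end{enumerate}
Let $m$ be the number of sheets of kinds (1) and (3). By Lemma \ref{L:reg}(a), the $m$th elementary symmetric function of the values $f[a]$, $a\in C$, lies in $\OO[[s]]$. Modulo $\pi^{q_0-1}\m$, it equals the product of these values over kinds (1) and (3). Dividing by $\pi^{q_0-1}$ and reducing, we get
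\[
0\le(2-q_0)+2+h .
\]
So $h>0$, and the complement of the class of $1$ lies in a proper subgroup. This forces $n$ to be a power of a prime $\ell$, and the class of $1$ to consist of all generators. Then $h=\ell-1$ and $q_0=2^{\varphi(n)/2}$. But $\ell+3<2^{\varphi(n)/2}$ for every odd prime power $n\ge9$, a contradiction.
\end{proof}

\begin{lemma}\label{L:seven}
Every component of $Y_7(b)$ has a full sheet.
\end{lemma}

\begin{proof}
Otherwise, by Proposition \ref{P:full}, the $14$ sheets supported on one orbit form a component. On each of them, $X_1X_6=2h(t)$ with $h(t)\in\W[[t]]$.

For $t=0$, these sheets form a component of $Y_7(1)$. The shift and the reflections permute them transitively and preserve $X_1X_6$. So $h(0)$ is the same on all of them, and lies in $K[u]\cap\W=\OO[u]$. Put $f=X_1X_6-2h(0)$. Then $2\pi$ divides $f[a]$ on all $14$ sheets, and the quotient is congruent to $h'(0)$ modulo $\m$.

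For a sheet supported on $\{1,2,4\}$, equation \eqref{E:sys} gives, modulo $2$,
\[
h(t)\equiv\frac{X_1X_2X_4}{\lambda_6-u}\equiv\frac{(\lambda_1-u)(\lambda_2-u)(\lambda_4-u)}{\lambda_6-u}.
\]
Since $\lambda_1-\lambda_6=t(\zeta^{-1}-\zeta)$, the reduction of $h'(0)$ has a simple pole at $u=\bar\lambda_1$. This contradicts Lemma \ref{L:reg}(b).
\end{proof}

\begin{lemma}\label{L:shift}
Some component of $Y_n(b)$ is invariant under the shift.
\end{lemma}

\begin{proof}
As $b\equiv1$ and $b\ne1$, we have $b^n\neq1$. Hence $\lambda_j\ne\lambda_1$ in $K$ for $j\ne1$. Near the point $u=\lambda_1$, $X=0$, the equations \eqref{E:sys} with $j\ne1$ express each $X_j$ as $X_1^2$ times a formal power series in $X_1$ and $u-\lambda_1$. The remaining equation becomes $X_1(\lambda_1-u+O(X_1))=0$. So the curve has two branches at this point: the line $X=0$, and a smooth branch on which $X_1$ is not identically zero. The shift preserves the point and the first branch, hence also the second. The second branch lies on $Y_n(b)$.
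\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for $\beta=0$]
By Proposition \ref{P:full} and Lemma \ref{L:seven}, every component has a full sheet.

Suppose that $\epsilon_1=0$ and $n\ge9$. The component of Proposition \ref{P:giant} is invariant under the shift, and contains $\T^+$ by Lemma \ref{L:sym}. So it contains all full sheets.

In the remaining cases, we claim that the shift permutes the components transitively. If $\epsilon_1=0$ and $n\le7$, this is because every ratio function is symmetric. If $\epsilon_1\neq0$, Corollary \ref{C:far} shows that the set of full sheets of a component is stable under $\T_k$ whenever $3k\ne0$. The only possible other factor of $\T$ is $\T_{n/3}$, which has order $3$, and the shift acts on it through a generator. This proves the claim, and Lemma \ref{L:shift} shows that there is only one component.
\end{proof}

\section{Even periods}\label{S:even}

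For even $n$, the Fourier transform is not invertible over $\OO$, and the covers that appear modulo $2$ are in general wildly ramified. The answer must also change: for $b=-1$ and $n$ even, the reversal $x_i\mapsto-x_{1-i}$ has a curve of fixed points. Theorem \ref{T:main} suggests that symmetry is still the only source of reducibility.

\begin{question}
Is $Y_n(b)$ irreducible for every even $n$ and every $b\ne\pm1$?
\end{question}

\end{document}
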